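# Dynamics of correlations in a quenched Bose gas with short-range interactions: error bounds in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Bogoliubov description of a sudden interaction quench from the many-body Schrödinger equation, with error bounds that do not depend on the volume. The gas starts as an ideal condensate. In three dimensions the density fluctuations become a Gaussian field whose covariance is the correlation function of Natu and Mueller, provided the range $R$ of the potential satisfies $R\gg(a/\rho)^{1/4}$. This includes dilute gases, $\rho R^3\ll1$, although the energy injected by the quench diverges as the range shrinks. In one dimension we treat the exact delta interaction. The rescaled pair correlation function then differs from the Bogoliubov result by at most $C\gamma^{1/54}(1+t)^{7/27}$ at all distances, where $\gamma$ is the Lieb–Liniger parameter. The crossover from diffusive to ballistic spreading is therefore a property of the exact dynamics.

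## I. Introduction

Cold-atom experiments can follow spatial correlations after a quench [1, 2]. The standard theory is the time-dependent Bogoliubov approximation. Natu and Mueller [3] used it to calculate the density-density correlation function after a jump in the interaction strength, and found diffusive spreading at short distances and ballistic spreading at long ones (see also [4]). Later work obtained the shape of the front [5] and the one-body coherence [6], and added quasiparticle collisions through a kinetic equation [7]. These calculations do not bound the terms they discard. For the one-dimensional contact gas the stationary state is known from the Bethe ansatz [8], and the time-dependent pair correlation is known in closed form at infinite coupling [9].

Rigorous derivations of Bogoliubov dynamics have mostly concerned a cloud a few healing lengths across. In that setting there are central limit theorems [10], norm approximations for soft short-range potentials [11], and results for harder potentials with suitably correlated initial states [12]. Petrat, Pickl and Soffer [13] let the volume grow for a fixed smooth potential, but only as a small power of the density. Ferretti and Koskinen [14] take the volume to infinity first, also for a fixed potential, and obtain the Hartree equation but not the fluctuations. Volume-independent results at Bogoliubov order are available for ground states [15, 16].

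Here we control the quench of Ref. [3] in an arbitrarily large system, for potentials whose range is far below the healing length. We know of no earlier bound of this kind. There are two obstacles. The number of excitations is extensive, so the Bogoliubov wave function is not expected to be accurate in norm. In addition, the quench creates fast pairs whose energy diverges in the three-dimensional contact limit [3].

We use only translation invariance and the conservation of energy and particle number. The main new ingredient is an inequality stating that the connected pair correlation function is almost positive definite, up to an error fixed by the kinetic energy. Three ideas come from earlier work: following Weyl operators around a coherent state [17], using a positive-type energy to control fluctuations [18], and splitting a potential into squares over length scales [19].

Section II defines the model and states the results. Section III proves the inequality, and Sec. IV uses it to bound the depletion. Sections V and VI treat the distribution of the density and the two-particle correlation function. We conclude in Sec. VII.

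## II. Model

### A. Hamiltonian and correlation functions

We consider bosons on a torus of side $L\ge4$ in dimension $d\le3$. Lengths are measured in units of the healing length $\hbar/\sqrt{2mg\rho}$ and times in units of $\hbar/g\rho$, where $\rho$ is the density and $g$ the integral of the potential. The density in these units is $n$, and weak coupling means $n\gg1$. With $\delta\rho=\psi^\dagger\psi-n$,

$$H=\int\nabla\psi^\dagger\!\cdot\!\nabla\psi+\frac1{2n}\iint w(x-y):\!\delta\rho(x)\delta\rho(y)\!:\,. \tag{1}$$

This is the usual Hamiltonian with pair potential $w/n$, up to a chemical potential and a constant.

We take $w=v*v$ with $v(x)=R^{-d}v_1(x/R)$ and $0<R\le1$. Here $v_1$ is a fixed smooth even probability density supported in $[-\frac12,\frac12]^d$. Thus $w\ge0$ and $0\le\hat w\le1$. For $d=1$ we also allow $R=0$, meaning $w=\delta$. This is the Lieb–Liniger gas with $\gamma=1/(2n^2)$. Functions on $\mathbb R^d$ are periodized, and $\int_k$ means $L^{-d}\sum_k$.

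The initial state is the ideal coherent condensate, $\psi(x)\Psi_0=\sqrt n\,\Psi_0$. Brackets denote expectations in $\Psi_t=e^{-iHt}\Psi_0$, which is translation invariant and has density $n$. We write

$$b=\psi-\sqrt n,\qquad \sigma=\delta\rho/\sqrt n,\qquad \sigma(f)=\int f\sigma .$$

Let $S_k=L^{-d}\langle|\hat\sigma(k)|^2\rangle\ge0$ be the structure factor and $N_k=\langle b_k^\dagger b_k\rangle\ge0$ the mode occupation. Let $g^{(1)}$ and $g^{(2)}$ be the one- and two-body correlation functions, normalized to one in $\Psi_0$. We define

$$\mathcal G(x)=n\,[w*(g^{(2)}-1)](x)=\int_k\hat w\,(S_k-1)\cos k\!\cdot\!x,\qquad Q(x)=\int_kk^2N_k\cos k\!\cdot\!x .$$

The kinetic energy density is $\kappa=Q(0)$. The quantity $\nu=\langle b^\dagger(x)b(x)\rangle$ bounds the density of non-condensed atoms. Since $\langle H\rangle=0$ initially, at all times

$$2Q(0)+\mathcal G(0)=0. \tag{2}$$

### B. Time-dependent Bogoliubov approximation

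With $E_k=\sqrt{k^4+2\hat wk^2}$, Bogoliubov theory predicts

$$S^B_k=1-\frac{2\hat w\sin^2E_kt}{k^2+2\hat w},\qquad N_k^B=\frac{\hat w^2\sin^2E_kt}{E_k^2}. \tag{3}$$

For $\hat w=1$ these are the formulas of Ref. [3]. We define $\mathcal G^B$ and $Q^B$ from them as above. They also satisfy Eq. (2), because $2k^2N_k^B+\hat w(S^B_k-1)=0$.

### C. Results and regimes of validity

Put $T=1+t$ and

$$\Theta=1\quad(d=1),\qquad\Theta=(1+\ln R^{-1})^2\quad(d=2),\qquad\Theta=R^{-1}\quad(d=3).$$

Throughout we assume $\Theta\le c_0n$, where $c_0\le 1$ is a small constant. The constants $c_0,c,C$ depend only on $d$ and $v_1$. In particular they do not depend on $L$, $n$, $R$ or $t$.

**Theorem 1.** For all $t\ge0$, we have $\kappa+\sup_x|\mathcal G(x)|\le C\Theta$ and $\nu\le C\Theta T^2$.

**Theorem 2.** For every real Schwartz function $f$ there is a constant $C_f$, independent of $L,n,R,t$, such that

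$$\Big|\langle e^{i\sigma(f)}\rangle-\exp\Big(-\frac12\int_kS^B_k|\hat f|^2\Big)\Big|\le C_f\frac{\Theta}{\sqrt n}\,T^{3+d/2}. \tag{4}$$

**Theorem 3.** (a) For the Lieb–Liniger gas and all $x,t$,

$$\big|n(g^{(2)}(x)-1)-\mathcal G^B(x)\big|\le C\gamma^{1/54}T^{7/27}, \tag{5}$$

$$\Big|n(1-g^{(1)}(x))-\int_kN^B_k(1-\cos kx)\Big|\le Cx^2\gamma^{1/54}T^{7/27}. \tag{6}$$

(b) Let $d=2,3$ and $R=n^{-\beta}$ with $0<\beta<1/52$. At fixed $t$, $\sup_{L,x}|\mathcal G-\mathcal G^B|\to0$ as $n\to\infty$.

The operators $\sigma(f)$ commute, so Eq. (4) describes the joint probability distribution of a density measurement. Take $L\to\infty$ first, and then $n\to\infty$ and $R\to0$ with $\Theta/\sqrt n\to0$. By Lévy's continuity theorem, $\sigma$ converges in distribution to the Gaussian field with spectrum (3) at $\hat w=1$.

In three dimensions let $a$ be the Born scattering length, so that $8\pi a=1/n$ in our units. In physical units the small parameter in Eq. (4) is $(8\pi a/\rho)^{1/4}/R$. Theorem 2 therefore covers the window

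$$(\rho a^3)^{-1/4}\ll R/a\ll(\rho a^3)^{-1/3}, \tag{7}$$

where the range is much shorter than the distance between atoms. Theorem 1 bounds the depleted fraction by $C(a/R)T^2$. In two dimensions, Theorem 2 allows $R$ to be any negative power of $n$. In one dimension the errors vanish for $t\ll\gamma^{-1/14}$, and Theorem 1 gives $|g^{(2)}-1|\le C\sqrt\gamma$ for all time.

We assume $R>0$ until Sec. VI B. The interaction is then bounded by a multiple of $(\mathcal N+1)^2$, with $\mathcal N$ the particle number. Every vector used below lies in the domain of $(\mathcal N+1)^m\int\nabla\psi^\dagger\!\cdot\!\nabla\psi$ for all $m$, which justifies the commutators and time derivatives.

## III. Short-distance structure of two-particle correlations

The obvious inequality $S_k\ge0$ gives only $\mathcal G(0)\ge-w(0)\sim-R^{-d}$. We improve it using the kinetic energy.

**Lemma 1.** Let $u=\nabla\cdot\mathbf U$, where $u$ and $\mathbf U$ are real, bounded, and vanish outside a set $\mathcal O$. Let $M$ be the number of particles in $\mathcal O$. Then

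$$\Big\langle\sum_{i\ne j}u(x_i)u(x_j)\Big\rangle\ge-2\|u\|_\infty\|\mathbf U\|_\infty\,(\kappa|\mathcal O|)^{1/2}\langle M(M-1)\rangle^{1/2}. \tag{8}$$

*Proof.* Divide configuration space into pieces according to the total particle number and the labels of the particles in $\mathcal O$. On one piece $M$ is constant. Let $p$ be the probability of the piece, and let $K$ be the integral over it of $\sum_{x_i\in\mathcal O}|\nabla_i\Psi|^2$.

All sums below run over the particles in $\mathcal O$. Put $Y_i=\sum_{j\ne i}u(x_j)$ and $\mathcal A=\int\sum_iu(x_i)Y_i|\Psi|^2$, the integral being over the piece. Since $Y_i$ does not depend on $x_i$, integration by parts in $x_i$ gives

$$|\mathcal A|\le2\|\mathbf U\|_\infty K^{1/2}\Big(\int\sum_iY_i^2|\Psi|^2\Big)^{1/2}.$$

No boundary term appears, because $\mathbf U$ vanishes outside $\mathcal O$. Now use the identity

$$\sum_iY_i^2=(M-1)\sum_iu(x_i)^2+(M-2)\sum_iu(x_i)Y_i .$$

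If $\mathcal A<0$, then $M\ge2$ and the last term integrates to $(M-2)\mathcal A\le0$. Hence in every case

$$\mathcal A\ge-2\|u\|_\infty\|\mathbf U\|_\infty[KpM(M-1)]^{1/2}.$$

Sum over the pieces with the Cauchy–Schwarz inequality, using $\sum K=\kappa|\mathcal O|$. ∎

The three-body term thus has a favorable sign exactly when it is needed. This is why no higher moment of the density enters.

Let $\chi_r$ be the uniform probability density on $[-r/2,r/2]^d$. Let $\eta_r=\chi_r*\phi_r$, where $\phi_r(x)=r^{-d}v_1(x/r)$. Define

$$\Gamma=\sup_x(w*g^{(2)})(x),\qquad\theta_r=\sum_{j\ge0:\ 2^{-j}r\ge R}(2^{-j}r)^{1-d/2}.$$

Then $\theta_r^2\le C\Theta$, and $\theta_r\le C\sqrt r$ when $d=1$.

**Lemma 2.** For $R\le r\le1$, every $x$, and either sign,

$$\int_k\hat w\,(1-\hat\eta_r^2)(1\pm\cos k\!\cdot\!x)(S_k-1)\ge-C\theta_r(\kappa\Gamma)^{1/2}. \tag{9}$$

*Proof.* First consider one scale $\ell\in[R,1]$. Let $h$ be real, bounded by $C\ell^{-d}$, and supported in a cube of side $2\ell$. For $|z|_\infty\le\ell$ put

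$$u_1=h-h(\cdot-z)=\nabla\cdot\Big(z\int_0^1h(\cdot-sz)\,ds\Big),\qquad u=u_1\pm u_1(\cdot-x).$$

Lemma 1 applies with $\|u\|_\infty\le C\ell^{-d}$, $\|\mathbf U\|_\infty\le C\ell^{1-d}$, and $\mathcal O$ a union of two cubes of side $3\ell$.

Let $\mathcal O^+=\mathcal O+\operatorname{supp}w$. Since $1_{\mathcal O}\le w*1_{\mathcal O^+}$ and $g^{(2)}\ge0$,

$$\langle M(M-1)\rangle\le n^2|\mathcal O||\mathcal O^+|\,\Gamma\le Cn^2\ell^{2d}\Gamma .$$

Because $\int u=0$, the left side of Eq. (8) equals $n\int_k|\hat u|^2(S_k-1)$. Therefore

$$\int_k|\hat h|^2(1-\cos k\!\cdot\!z)(1\pm\cos k\!\cdot\!x)(S_k-1)\ge-C\ell^{1-d/2}(\kappa\Gamma)^{1/2}. \tag{10}$$

If $\mu$ is a probability measure on a cube of side $\ell$, then

$$1-|\hat\mu|^2=\iint[1-\cos k\!\cdot\!(z-z')]\,d\mu(z)\,d\mu(z').$$

So Eq. (10) also holds with $|\hat h|^2(1-\cos k\!\cdot\!z)$ replaced by $|\hat h|^2-|\widehat{h*\mu}|^2$.

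Now let $r_j=2^{j-J}r$, with $J$ chosen so that $R\le r_0<2R$, and use the chain

$$v\to v*\chi_{r_0}\to v*\chi_{r_1}\to\dots\to v*\chi_r\to v*\eta_r .$$

Each arrow is a convolution with a probability measure. For the first arrow the measure is $\chi_{r_0}$ and $\ell=r_0$. For the arrow ending at $v*\chi_{r_j}$, $j\ge1$, it is uniform on the $2^d$ points $(\pm r_{j-1}/2,\dots,\pm r_{j-1}/2)$ and $\ell=r_j$. For the last arrow it is $\phi_r$ and $\ell=r$. The differences of squares telescope to $\hat w(1-\hat\eta_r^2)$, and the errors add up to Eq. (9). ∎

## IV. Non-condensed fraction

We now prove Theorem 1, together with a bound on the density fluctuations that is needed in Sec. V.

### A. Bounds valid for all times

Since $S_k\ge0$ and $\int_k\hat\eta_1^2\le1$,

$$\int_k\hat w\hat\eta_1^2(1\pm\cos k\!\cdot\!x)(S_k-1)\ge-2 .$$

Adding Eq. (9) with $r=1$ gives $\mathcal G(0)\pm\mathcal G(x)\ge-2-C(\Theta\kappa\Gamma)^{1/2}$.

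Let $X=2\kappa+\sup|\mathcal G|$, which is finite because $R>0$. By Eq. (2), $\mathcal G(0)=-2\kappa$. Also $\Gamma\le1+X/n$. Hence

$$X\le2+C(\Theta X)^{1/2}+C(\Theta/n)^{1/2}X .$$

For small $c_0$ the last term can be absorbed on the left. Thus $X\le C\Theta$ and $\Gamma\le C$.

Next we show that

$$Z:=\int_k\frac{\hat w\,S_k}{1+k^2}\le C\Theta,\qquad\int_k\frac{\hat w}{1+k^2}\le C\Theta . \tag{11}$$

Equation (9) at $x=0$, together with $\mathcal G(0)\le0$, gives

$$\int_k\hat w\hat\eta_r^2S_k\le C\Theta+r^{-d}\qquad(R\le r\le1).$$

Moreover $\int_k\hat wS_k=\mathcal G(0)+w(0)\le CR^{-d}$. Since $\hat\eta_r\ge\frac12$ for $|k|\le1/r$,

$$\frac1{1+k^2}\le CR^2+C\sum_{r=2^{-j}\in[R,1]}r^2\hat\eta_r^2 .$$

Therefore $Z\le CR^{2-d}+C\sum_rr^2(\Theta+r^{-d})\le C\Theta$. The same calculation with $S_k=1$ gives the second bound in Eq. (11).

### B. Growth of the depletion

The exact equation of motion follows from

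$$[\psi,H]=-\Delta\psi+n^{-1/2}(w*\sigma)\,\psi . \tag{12}$$

Since $\nu=2n-2\sqrt n\,\mathrm{Re}\langle\psi\rangle$ and $\langle\sigma\rangle=0$, we obtain $|\dot\nu|\le2|\langle(w*\sigma)b\rangle|$.

Introduce the Hermitian field $\zeta=(1-\Delta)^{-1}w*\sigma$. It satisfies

$$\|\zeta(x)\Psi_t\|^2+\|\nabla\zeta(x)\Psi_t\|^2\le Z .$$

By translation invariance, $\langle(w*\sigma)b\rangle=\langle\zeta b+\nabla\zeta\cdot\nabla b\rangle$. Hence

$$|\dot\nu|\le2Z^{1/2}(\nu+\kappa)^{1/2}\le C\Theta^{1/2}(\nu+\Theta)^{1/2}.$$

Integrating from $\nu(0)=0$ gives $\nu\le C\Theta T^2$. This proves Theorem 1. ∎

## V. Density fluctuations in the continuum

### A. Evolution of Weyl operators

Let $b^\dagger(f)=\int fb^\dagger$ and $W(f)=e^{b^\dagger(f)-b(f)}$. Then $W(f)^\dagger b\,W(f)=b+f$. For smooth $f$, let $f_s$ solve

$$i\partial_sf_s=-\Delta f_s+w*(f_s+\bar f_s),\qquad f_t=f . \tag{13}$$

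Define

$$A_\infty=\sup_{0\le s\le t}\|f_s\|_\infty,\qquad A_1=\sup_{0\le s\le t}(\|f_s\|_1+\|\nabla f_s\|_1).$$

**Lemma 3.** If $\Theta T^2\le n$, then

$$\big|\langle W(f)\rangle-e^{-\|f_0\|_2^2/2}\big|\le Cn^{-1/2}\Theta T^3A_1(1+A_\infty)^3 . \tag{14}$$

If $f=iF$ with $F$ real, the same bound holds with $W(f)$ replaced by $e^{i\sigma(F)}$.

*Proof.* Since $\sigma=b+b^\dagger+n^{-1/2}b^\dagger b$, Eq. (12) reads

$$[b,H]=-\Delta b+w*(b+b^\dagger)+n^{-1/2}\mathcal R,\qquad\mathcal R=w*(b^\dagger b)+(w*\sigma)b .$$

Apply Duhamel's formula to both $[H,W(f_s)]$ and $\partial_sW(f_s)$. The terms linear in $b$ and $b^\dagger$ cancel by Eq. (13), leaving

$$\frac d{ds}\langle\Psi_s,W(f_s)\Psi_s\rangle=\frac i{\sqrt n}\int_0^1d\lambda\,\Big\langle\Phi_1,\int(f_s\mathcal R^\dagger+\bar f_s\mathcal R)\,\Phi_2\Big\rangle . \tag{15}$$

Here $\Phi_1=W(-\lambda f_s)\Psi_s$ and $\Phi_2=W((1-\lambda)f_s)\Psi_s$.

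Each of these vectors has the form $\Phi=W(h)\Psi_s$ with $|h|\le|f_s|$ and $|\nabla h|\le|\nabla f_s|$. Consequently

$$\|b(x)\Phi\|\le\sqrt\nu+A_\infty,\qquad\|\nabla b(x)\Phi\|\le\sqrt\kappa+|\nabla f_s(x)| . \tag{16}$$

The term $w*(b^\dagger b)$ therefore contributes at most $2A_1(\sqrt\nu+A_\infty)^2$ to the matrix element in Eq. (15).

For the other term, integrate by parts:

$$\int\bar f_s(w*\sigma)b=\int\big[\zeta\,\bar f_sb+\nabla\zeta\cdot\nabla(\bar f_sb)\big]. \tag{17}$$

The field $\zeta$ and each component of $\nabla\zeta$ have the form $q*\sigma$. The kernel obeys $\|q\|_1\le C$, because the kernel of $(1-\Delta)^{-1}$ and its gradient are integrable. It also obeys $\|q\|_2^2\le C\Theta$, by Eq. (11). We have

$$W(h)^\dagger\sigma W(h)=\sigma+h+\bar h+n^{-1/2}(\bar hb+hb^\dagger+|h|^2),$$

and $\|b^\dagger(u)\Psi_s\|\le\|b(u)\Psi_s\|+\|u\|_2\le\sqrt\nu\,\|u\|_1+\|u\|_2$ for any $u$. Since $\nu\le Cn$ and $\Theta\le n$, it follows that

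$$\|(q*\sigma)(x)\Phi\|\le\sqrt Z+CA_\infty\big[1+n^{-1/2}(\sqrt\nu+\sqrt\Theta+A_\infty)\big]\le C\sqrt\Theta\,(1+A_\infty)^2 .$$

In Eq. (17), let $\zeta$ and $\nabla\zeta$ act on $\Phi_1$ and the remaining factors on $\Phi_2$. By Eq. (16), the matrix element is at most

$$C\sqrt\Theta\,(1+A_\infty)^2A_1(\sqrt\nu+\sqrt\kappa+A_\infty).$$

The adjoint term is bounded in the same way, with $\Phi_1$ and $\Phi_2$ exchanged. Now insert Theorem 1 and integrate over $s$. Since $\langle\Psi_0,W(f_0)\Psi_0\rangle=e^{-\|f_0\|_2^2/2}$, this gives Eq. (14).

For the last claim, Duhamel's formula gives

$$e^{i\sigma(F)}-W(iF)=\frac i{\sqrt n}\int_0^1d\lambda\;e^{i\lambda\sigma(F)}\Big(\int Fb^\dagger b\Big)W(i(1-\lambda)F).$$

Conjugation by $e^{i\lambda\sigma(F)}$ multiplies $\psi(x)$ by the phase $e^{-i\lambda F(x)/\sqrt n}$. Hence $\|b(x)e^{-i\lambda\sigma(F)}\Psi_t\|\le\sqrt\nu+|F(x)|$. The expectation of the difference is therefore at most $n^{-1/2}A_1(\sqrt\nu+A_\infty)^2$, which is within the bound (14). ∎

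### B. Spreading of the test functions

Let $\tau=t-s$. In Fourier space, the solution of Eq. (13) is

$$\mathrm{Re}f_s=\cos(E_k\tau)\,\mathrm{Re}f-\frac{k^2\sin E_k\tau}{E_k}\,\mathrm{Im}f,$$

$$\mathrm{Im}f_s=\cos(E_k\tau)\,\mathrm{Im}f+\frac{(k^2+2\hat w)\sin E_k\tau}{E_k}\,\mathrm{Re}f .$$

For real $F$ this gives

$$\|f_0\|_2^2=\int_kS_k^B|\hat F|^2\quad(f=iF),\qquad\|f_0\|_2^2=\int_k(2+4N_k^B-S_k^B)|\hat F|^2\quad(f=F). \tag{18}$$

**Lemma 4.** Fix a real Schwartz function $F_1$, and let $F=r^{-d/2}F_1(\cdot/r)$ with $0<r\le1$. If $f$ is one of $iF$, $ir\partial_jF$, $r\partial_jF$, then

$$\|f_0\|_2\le C,\qquad A_\infty\le Cr^{-d/2},\qquad A_1\le CT^{d/2}r^{-1-d/2},$$

where $C$ may depend on $F_1$. The same holds for $\mu*f$, if $\mu$ is a real measure of total variation at most 2.

*Proof.* Put $m_k=(k^2+2\hat w)^{1/2}$ and $P=m_kk$, so that $E_k=|P|$. Uniformly in $R\le1$, the function $m_k$ is comparable to $1+|k|$, and

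$$|\nabla m_k|+(1+|k|)|\nabla^2m_k|\le C .$$

The functions $\cos|p|$ and $\mathbf s(p)=p\sin|p|/|p|$ are smooth with bounded derivatives. Up to constant phases and factors $rk_j$, the multipliers acting on $\hat F$ are

$$\cos|\tau P|,\qquad(k/m_k)\cdot\mathbf s(\tau P),\qquad rm_k\,\mathbf s_j(\tau P).$$

Their $k$-derivatives of order $l\le2$ are bounded by $C(T/r)^l(1+r|k|)^{l+1}$.

Since $\hat F=r^{d/2}\hat F_1(rk)$, summing over $k$ gives the first two bounds. On $\mathbb R^d$, Plancherel's theorem gives $\||x|^lu\|_2\le C(T/r)^l$ for $l=0,2$ and for $u=f_s$ or $u=r\nabla f_s$. For $d\le3$,

$$\|u\|_1\le C\ell^{d/2}\big(\|u\|_2+\ell^{-2}\||x|^2u\|_2\big).$$

Taking $\ell=T/r$ gives the bound on $A_1$, because periodization does not increase the $L^1$ norm. Finally, convolution with $\mu$ commutes with Eq. (13) and at most doubles each norm. ∎

Theorem 2 follows from Lemma 3, Eq. (18), and Lemma 4 with $r=1$. If $\Theta T^2>n$, Eq. (4) is trivial for $C_f\ge2$. ∎

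## VI. Two-particle correlations

### A. Second moments from energy conservation

Convergence in distribution gives only lower bounds on variances, since rare events can add to them. Equation (2) leaves no energy for such events once the short-distance contribution is under control.

Fix $0<r\le1$ and assume

$$D:=\Theta\,n^{-1/2}T^{3+d/2}r^{-1-d/2}\le r^{3d/2}. \tag{19}$$

This implies $\Theta T^2\le n$. Let $F=r^{d/2}\eta_r$ and $\mu=\delta_0\pm\delta_x$. Let $Y$ be one of the Hermitian operators

$$\sigma(v*\mu*F),\qquad b^\dagger(u)+b(u),\qquad i\big(b^\dagger(u)-b(u)\big),\qquad\text{where }u=r\,\mu*\partial_jF .$$

Write $V\le C$ for the corresponding variance in Eq. (18). For $0<\lambda\le r^{d/2}$, Lemmas 3 and 4 give

$$|\langle e^{i\lambda Y}\rangle-e^{-\lambda^2V/2}|\le C\lambda D .$$

Using $y^2\ge2\lambda^{-2}(1-\cos\lambda y)$ and choosing $\lambda=D^{1/3}$,

$$\langle Y^2\rangle\ge V-C\lambda^2-CD/\lambda\ge V-CD^{2/3}.$$

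The squares of the last two operators add up to $4b^\dagger(u)b(u)+2\|u\|_2^2$. Using Eq. (18) and summing over $j$, we obtain

$$\int_k\hat w\hat\eta_r^2(1\pm\cos k\!\cdot\!x)(S_k-S_k^B)\ge-Cr^{-d}D^{2/3},$$

$$\int_kk^2\hat\eta_r^2(1\pm\cos k\!\cdot\!x)(N_k-N_k^B)\ge-Cr^{-d-2}D^{2/3}. \tag{20}$$

It remains to treat the same integrals with $\hat\eta_r^2$ replaced by $1-\hat\eta_r^2$. Here $0\le1-\hat\eta_r^2\le\min(1,Cr^2k^2)$. We use

$$S_k-S_k^B\ge S_k-1,\qquad k^2(N_k-N_k^B)\ge-\frac{C\hat w}{1+k^2}.$$

Both integrals are then at least $-C\omega_r$, in either of two cases:

- If $d=1$ and $r\ge R$, take $\omega_r=\sqrt r$. The first integral is bounded by Lemma 2 with $\kappa\Gamma\le C$, and the second is at least $-Cr$.
- If $r\le R$, take $\omega_r=r^2R^{-d-2}$. This follows from $S_k\ge0$ and $\int_kk^2\hat w\le CR^{-d-2}$.

Put $\epsilon=\omega_r+r^{-d-2}D^{2/3}$, $\delta\mathcal G=\mathcal G-\mathcal G^B$ and $\delta Q=Q-Q^B$. Adding these bounds to Eq. (20), for both signs, gives

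$$|\delta\mathcal G(x)|\le\delta\mathcal G(0)+C\epsilon,\qquad|\delta Q(x)|\le\delta Q(0)+C\epsilon .$$

The exact and Bogoliubov functions both satisfy Eq. (2), so $\delta\mathcal G(0)+2\,\delta Q(0)=0$. Hence

$$\sup_x|\delta\mathcal G|+2\sup_x|\delta Q|\le C\epsilon . \tag{21}$$

For Theorem 3(b), take $r=n^{-\alpha}$ with

$$5\beta/2<\alpha<(1-2\beta)/20,$$

which is possible when $\beta<1/52$. In $d=3$,

$$\epsilon=r^2R^{-5}+T^3r^{-20/3}R^{-2/3}n^{-1/3}\to0,$$

and Eq. (19) holds for large $n$. In $d=2$ the same choice gives $\epsilon=r^2R^{-4}+T^{8/3}r^{-16/3}\Theta^{2/3}n^{-1/3}\to0$. This proves part (b).

### B. The zero-range limit

Let $d=1$ and $\varsigma=n^{-1/2}T^{7/2}$. Suppose first that $\varsigma\le1$, and choose $r=\varsigma^{4/27}$. Then $D=r^{21/4}$ satisfies Eq. (19). For every $R\le r$,

$$\epsilon=2\varsigma^{2/27}\le C\gamma^{1/54}T^{7/27}.$$

If $\varsigma>1$, the same bound on the left side of Eq. (21) follows from Theorem 1 and Eq. (3). The identity

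$$n(1-g^{(1)}(x))=\int_0^x(x-y)Q(y)\,dy$$

converts the bound on $\delta Q$ into the form (6).

Now let $R\to0$ at fixed $n$, $L$ and $t$. An $N$-particle function in $H^1$ is $\frac12$-Hölder continuous in a relative coordinate, with values in $L^2$ of the other coordinates. The quadratic forms of $H$ at range $R$ and at range zero therefore differ by at most $C_{N,L,n}\sqrt R\,\|\cdot\|_{H^1}^2$. This implies resolvent convergence, so $\Psi_t$ converges in norm.

Since $w\ge0$, energy conservation bounds the kinetic energy of the normalized $N$-particle component by $N(N-1)/(2nL)$, uniformly in $R$. Convergence in $L^2$ together with this $H^1$ bound gives uniform convergence of the pair density in each sector. The Poisson weights of the sectors allow dominated convergence in $N$.

Thus $\mathcal G$ tends to $n(g^{(2)}-1)$ of the Lieb–Liniger gas. The quantities $g^{(1)}$, $\nu$ and $\langle e^{i\sigma(f)}\rangle$ converge too, $\kappa$ is lower semicontinuous, and the Bogoliubov sums converge by dominated convergence. All our constants are independent of $R$. This proves Theorem 3(a) and extends Theorems 1 and 2 to $R=0$. ∎

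### C. Diffusive to ballistic crossover

Equation (5) is uniform in $x$ and covers both short and long times. It therefore transfers both regimes to the exact gas.

**Corollary.** In the Lieb–Liniger gas let $G=n(g^{(2)}-1)$. Take $L\to\infty$ along any sequence on which $G(x,t)$ converges, and then $\gamma\to0$. Fix a real number $z$.

If $\gamma^{1/27}\ll t\ll1$, then

$$\frac{G(z\sqrt t,t)}{\sqrt t}\to-\frac1\pi\int_{-\infty}^\infty\frac{\sin^2(q^2)}{q^2}\cos(qz)\,dq . \tag{22}$$

If $1\ll t\ll\gamma^{-1/32}$ and $\ell=(3t/\sqrt2)^{1/3}$, then

$$\ell\,G(2\sqrt2\,t+z\ell,t)\to\tfrac14\mathrm{Ai}(-z). \tag{23}$$

The front travels at twice the sound speed $\sqrt2$. Within Bogoliubov theory, the Airy profile was found in Ref. [5].

*Proof.* In these two windows, Eq. (5) lets us replace $G$ by

$$\mathcal G^B=-\frac1\pi\int\frac{\sin^2(tP)\cos kx}{k^2+2}\,dk,\qquad P=k\sqrt{k^2+2}.$$

Equation (22) follows by substituting $k=q/\sqrt t$ and using dominated convergence.

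For Eq. (23), write

$$\mathcal G^B=-\frac{e^{-\sqrt2|x|}}{2\sqrt2}+\frac1{4\pi}\sum_\pm\int\frac{e^{i(kx\pm2tP)}}{k^2+2}\,dk .$$

The derivative $P'\ge\sqrt2$ increases with $|k|$. The term with the plus sign is therefore $O(1/t)$, by van der Corput's lemma.

In the other term put $k=q/\ell$. The phase tends to $qz-q^3/3$, uniformly on bounded sets. By the same lemma, the region $|q|>q_0$ contributes $O(q_0^{-2})$ to the $q$ integral for large $q_0$ and $t$. The limit of $\ell\,\mathcal G^B$ is thus $(8\pi)^{-1}\int e^{i(qz-q^3/3)}dq=\frac14\mathrm{Ai}(-z)$. ∎

## VII. Conclusions

The Bogoliubov correlations of a suddenly quenched condensate follow from the many-body Schrödinger equation, uniformly in the volume and up to times that grow as a power of the inverse coupling. In three dimensions we obtain the full distribution of the density fluctuations, including in the dilute window (7). In one dimension we obtain the one- and two-body correlation functions for the exact contact interaction, and with them the diffusive to ballistic crossover.

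The results have limits. The initial state is a coherent condensate, and the potential is nonnegative and of positive type. In the three-dimensional dilute window we prove convergence in distribution, but not convergence of $g^{(2)}$ itself, which we obtain only in the dense regime of Theorem 3(b). Potentials with $R\sim a$ are not covered. Neither are the lattice and reverse quenches of Ref. [3]. We do not expect the error exponents to be optimal.
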